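\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EEE}{\mathcal E}
\newcommand{\III}{\mathcal I}
\newcommand{\OOO}{\mathcal O}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title[The local-global principle for K\"ahler homotopy types]
{Failure of the local-global principle for simply connected K\"ahler homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

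\begin{abstract}
Two simply connected spaces are in the same Mislin genus
if their localizations at each prime are homotopy equivalent.
We prove that the Mislin genus of a smooth projective threefold
can contain arbitrarily many closed symplectic manifolds,
pairwise homotopy inequivalent,
none of which has the homotopy type of a compact K\"ahler manifold.
This cannot happen in lower dimension.
The manifolds are indexed by definite unimodular lattices,
and we show by Mori theory that a K\"ahler structure
forces the lattice to be diagonalizable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
It is a classical problem to decide which closed manifolds,
and in particular which closed symplectic manifolds,
have the homotopy type of a compact K\"ahler manifold.
In this paper, we show that this problem cannot be decided one prime at a time,
even for simply connected manifolds.

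For a simply connected space $Y$ and a prime $p$,
we denote by $Y_{(p)}$ the localization of $Y$ at $p$ (see~\cite{HMR}).

\begin{definition}
Two simply connected finite complexes $Y$ and $Y'$ are
\emph{in the same Mislin genus}
if $Y_{(p)}$ and $Y'_{(p)}$ are homotopy equivalent for every prime $p$.
A property of homotopy types is \emph{generic}
if it depends only on the Mislin genus.
\end{definition}

Spaces in the same Mislin genus have the same rational homotopy type
and the same profinite completion.
The general question of which properties are generic is discussed in~\cite{McGibbon}.
We answer it for the property of being K\"ahler.

\begin{theorem}\label{thm:main}
Let $n\ge 8$ be an even integer.
There exist a smooth projective rational threefold $X_n$ with $b_2=n+7$ and,
for each positive definite unimodular lattice $\Lambda$ of rank $n$,
a closed simply connected symplectic $6$-manifold $M_\Lambda$
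with the following properties.
\begin{enumerate}[{\rm (1)}]
\item The manifold $M_\Lambda$ is in the Mislin genus of $X_n$.
\item If $M_\Lambda$ and $M_{\Lambda'}$ are homotopy equivalent,
then $\Lambda\cong\Lambda'$.
\item The manifold $M_\Lambda$ is homotopy equivalent to a compact K\"ahler manifold
if and only if $\Lambda$ is the standard lattice $\Z^n$.
\end{enumerate}
\end{theorem}

By the mass formula~\cite[Chapter II]{MH},
the number of isomorphism classes of such lattices $\Lambda$
exceeds $n^{cn^2}$ for some $c>0$ and all large $n$.
Exactly one of them gives a K\"ahler homotopy type.

\begin{corollary}\label{cor:generic}
For closed simply connected symplectic $6$-manifolds,
the property of being homotopy equivalent to a compact K\"ahler manifold is not generic.
In particular, it is not determined by the rational homotopy type
together with the profinite homotopy type.
\end{corollary}

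The dimension $6$ is the smallest possible (Proposition~\ref{prop:surfaces}).
We do not treat dimensions greater than $6$.

The standard obstructions to a K\"ahler homotopy type
on a simply connected manifold are the parity of the odd Betti numbers,
the hard Lefschetz theorem, formality~\cite{DGMS},
and Voisin's conditions on the cohomology algebra~\cite{Voisin}.
The examples of McDuff~\cite{McDuff} and Voisin~\cite{Voisin},
like the earlier non-simply connected example of Thurston~\cite{Thurston},
are detected in this way.
These obstructions depend only on the rational homotopy type,
and hence all of them vanish for $M_\Lambda$.
In dimension $4$, Gompf~\cite{Gompf} obtained further examples
from the geography of complex surfaces.
By Proposition~\ref{prop:surfaces},
a simply connected $4$-manifold that is not of K\"ahler homotopy type
is not in the Mislin genus of a K\"ahler surface either.

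In another direction,
Galois conjugate varieties have the same profinite homotopy type~\cite{AM},
but need not be homotopy equivalent.
This was discovered by Serre~\cite{Serre},
and simply connected examples were given by Schreieder~\cite{Schreieder}.
In such examples, both homotopy types are projective.
To our knowledge, no simply connected closed manifold was known
that has the localizations of a projective manifold
without being of K\"ahler homotopy type.

Our construction rests on the difference between indefinite and definite lattices.
The class of an indefinite lattice is largely controlled by its local data.
We use this fact, in the form given by Nikulin~\cite{Nikulin},
to realize every $\Lambda\oplus\Z^4$, up to sign,
as the orthogonal complement of a class
in the cohomology of one rational surface $S$.
This class is numerically indistinguishable from the class of a line.
We then blow up a $\P^1$-bundle over $S$
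along a symplectic sphere that projects to three times this class.
The cohomology ring of the blow-up remembers the definite lattice,
whereas its localizations remember only the genus of the lattice.

It is well known that definite forms in one genus
give rise to spaces in one Mislin genus.
The method of comparing the cubic form of a threefold with its extremal contractions
is also known; see~\cite{CP,CT,ST}, and~\cite{OV} for cubic forms of threefolds in general.
What is new here is the family of cubic forms~\eqref{eq:FL}
and the diagonalization theorem for it (Theorem~\ref{thm:diag}).

The plan of the paper is the following.
Section~\ref{sec:lattices} contains the facts about lattices and cubic forms that we need.
In Section~\ref{sec:construction}, we construct $X_n$ and $M_\Lambda$,
and prove assertions (1) and (2) of Theorem~\ref{thm:main}.
In Section~\ref{sec:Kahler}, we prove assertion (3).
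In Section~\ref{sec:examples}, we give examples and discuss dimension $4$.

\medskip
{\bf Convention.}
Varieties are defined over $\C$.
Homology and cohomology have coefficients in $\Z$ unless other coefficients are indicated.
We write $A_\R$ for $A\otimes\R$.
A \emph{$\P^1$-bundle} is a smooth proper morphism all of whose fibers are $\P^1$.

\section{Lattices and cubic forms}\label{sec:lattices}
\subsection{Unimodular lattices}
Let $L$ be a positive definite unimodular lattice.
We put $|v|^2:=\intf{v,v}$, and denote by $P_L$ the lattice $\Z h\oplus L$ with the form
$$
(xh+v)^2=x^2-|v|^2 .
$$
A vector $w$ of a lattice is \emph{characteristic}
if $\intf{w,v}\equiv\intf{v,v}\bmod 2$ for all $v$.
We use the following known results.
\begin{enumerate}[{\rm (L1)}]
\item An odd positive definite unimodular lattice $L$ of rank $k$
is in the genus of $\Z^k$ (\cite[Chapter 15]{CS}).
Hence $L\otimes\Z_{(p)}$ is isometric to $\Z_{(p)}^k$
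for every prime $p$ (\cite[Chapter 9]{Cassels}).
\item A positive definite unimodular lattice of rank $n$
has a characteristic vector $w$ with $|w|^2\le n$ (Elkies~\cite{Elkies}).
Every characteristic vector satisfies $|w|^2\equiv n\bmod 8$.
\item Let $T$ and $T'$ be even indefinite lattices of the same signature
and of rank $\ge 3$, with cyclic discriminant groups.
Then every isomorphism between their discriminant quadratic forms
is induced by an isometry $T\cong T'$
(Nikulin~\cite[Theorem 1.14.2]{Nikulin}).
\end{enumerate}

\begin{proposition}\label{prop:marking}
Let $\Lambda$ be a positive definite unimodular lattice of even rank $n\ge 8$.
We put $L:=\Lambda\oplus\Z^4$ and $k:=n+4$.
Let $S$ be the blow-up of $\P^2$ at $k$ distinct points.
Then there exists an isometry $P_L\cong H^2(S)$
under which $c_1(S)\cdot h=3$, and $h\cdot A>0$ for every ample class $A$.
\end{proposition}

\begin{proof}
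Let $w_0\in\Lambda$ be a characteristic vector as in (L2).
The integer $k-|w_0|^2-1$ is positive and congruent to $3$ modulo $8$.
Hence it is a sum $m_1^2+m_2^2+m_3^2$ of three odd squares.
Then $w:=(w_0;m_1,m_2,m_3,1)\in L$ is characteristic with $|w|^2=k$.
The vectors
$$
\xi:=3h-w\in P_L,\qquad \xi':=c_1(S)\in H^2(S)
$$
are both primitive and characteristic, and have square $-N$,
where $N:=k-9$ is odd and positive.

Let $T$ and $T'$ be their orthogonal complements.
They are even lattices of signature $(1,k-1)$.
The discriminant group of $T$ is cyclic of order $N$,
and is generated by the element $g$ that is glued to $\xi/N$ in $P_L$.
The discriminant bilinear form takes the value $1/N \bmod \Z$ on $(g,g)$.
The same holds for $T'$ and its generator $g'$.
On a group of odd order, a discriminant quadratic form is determined by its bilinear form.
By (L3), there is an isometry $T\cong T'$ that maps $g$ to $g'$.
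It extends to an isometry $P_L\cong H^2(S)$ that maps $\xi$ to $\xi'$.
Under this isometry we have $c_1(S)\cdot h=3$.

It remains to move $h$ into the component of $\{a\in H^2(S,\R)\mid a^2>0\}$
that contains the ample classes.
Let $l$ be the class of a line, and let $e_1,\dots,e_k$ be the exceptional classes.
The vector
$$
\alpha:=6l-2(e_1+\dots+e_8)-e_9-e_{10}
$$
satisfies $\alpha^2=2$ and $c_1(S)\cdot\alpha=0$.
The reflection in $\alpha$ is integral, fixes $c_1(S)$,
and interchanges the two components.
We compose the isometry with this reflection if necessary.
\end{proof}

\subsection{Cubic forms}
A \emph{cubic form} on a free $\Z$-module $H$ of finite rank is a function $a\mapsto a^3$
given by a symmetric trilinear form $H\times H\times H\to\Z$.
The \emph{polar} of $a\in H_\R$ is the quadratic form $Q_a(b):=a\cdot b\cdot b$.
The cubic form of a closed oriented $6$-manifold with $H_1=0$
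is the one given by the cup product on $H^2$.
Since $(-a)^3=-a^3$, its isomorphism class does not depend on the orientation.

Let $L$ be a positive definite unimodular lattice. We put
$$
H_L:=\Z h\oplus L\oplus\Z f\oplus\Z e,
$$
write its elements as $xh+v+tf+ue$, and define
\begin{equation}\label{eq:FL}
F_L:=3t\,(x^2-|v|^2)-6t^3-3u^2(3x+2t)-11u^3 .
\end{equation}
The polar of $a=x_0h+v_0+t_0f+u_0e$ is
\begin{equation}\label{eq:polar}
Q_a=t_0\,(x^2-|v|^2-6t^2-2u^2)+2t\lambda-u\mu,
\end{equation}
where
$$
\lambda:=x_0x-\intf{v_0,v}-2u_0u,\qquad \mu:=6u_0x+(3x_0+11u_0)u .
$$
In particular, we have
\begin{equation}\label{eq:special}
Q_{v_0}=-2t\intf{v_0,v},\qquad Q_e=-u\,(6x+4t+11u),\qquad Q_a|_L=-t_0|v|^2 .
\end{equation}

\begin{lemma}\label{lem:polar}
Suppose that $L$ has rank $\ge 2$.
The polar of $a\in (H_L)_\R$ vanishes on some real hyperplane
if and only if $a\in L_\R\cup\R e$.
The form $F_L$ vanishes on no hyperplane.
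\end{lemma}

\begin{proof}
The `if' part follows from~\eqref{eq:special}.
Suppose that $a\ne0$ and that $Q_a$ vanishes on a hyperplane.
This hyperplane contains a non-zero vector of $L_\R$, and hence $t_0=0$.
Then $\lambda\ne0$, and $Q_a=2t\lambda-u\mu$ has degree $1$ in $t$.
Since $Q_a$ is a product of two linear forms, $\lambda$ divides $u\mu$.

If $\mu=0$, then $u_0=x_0=0$ and $a\in L_\R$.
If $\lambda$ is a multiple of $u$, then $a\in\R e$.
Otherwise $\lambda$ is a multiple of $\mu\ne0$, which gives
$$
3x_0^2+11x_0u_0+12u_0^2=0 .
$$
This binary form is definite.
Hence $x_0=u_0=0$, contrary to $\mu\ne0$.

If $F_L$ vanished on a hyperplane $H'$,
then so would $Q_a$ for every $a\in H'$.
This would imply $H'\subset L_\R\cup\R e$, which is impossible.
\end{proof}

\begin{corollary}\label{cor:recover}
Let $L$ and $L'$ be positive definite unimodular lattices of rank $\ge2$.
If $F_L\cong F_{L'}$, then $L\cong L'$.
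\end{corollary}

\begin{proof}
By Lemma~\ref{lem:polar}, an isomorphism $H_L\cong H_{L'}$ of the cubic forms maps $L$ onto $L'$.
By~\eqref{eq:special}, the form $|v|^2$ is the positive definite generator
of the group $\{Q_a|_L \mid a\in H_L\}$.
\end{proof}

\section{Construction of the manifolds}\label{sec:construction}
In this section, we fix an even integer $n\ge8$ and put $k:=n+4$.

\subsection{Blowing up}\label{subsec:blowup}
Let $W$ be a closed oriented smooth $6$-manifold,
and let $C\subset W$ be a closed connected oriented surface
whose normal bundle has a complex structure of degree $\nu$
compatible with the orientations.
Let $\beta\colon M\to W$ be the blow-up along $C$,
and let $e$ be the class of the exceptional divisor.
Then we have
$$
\pi_1(M)=\pi_1(W),\qquad H^i(M)\cong H^i(W)\oplus H^{i-2}(C),\qquad H^2(M)=H^2(W)\oplus\Z e,
$$
and
\begin{equation}\label{eq:blowup}
(a+ue)^3=a^3-3u^2(a\cdot C)-\nu u^3\qquad\text{for $a\in H^2(W)$}.
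\end{equation}
If $W$ is symplectic and $C$ is a symplectic submanifold,
then $M$ is symplectic~\cite{McDuff}.
If, moreover, $C$ is a sphere, then $\nu=c_1(W)\cdot C-2$.

\subsection{The projective threefold}
Let $\III$ be the ideal sheaf of six distinct points of $\P^2$.
By the Serre construction, there is a vector bundle $\EEE$ of rank $2$
that fits in an exact sequence
$$
0\to\OOO\to\EEE\to\III\to0 .
$$
We have $c_1(\EEE)=0$ and $c_2(\EEE)=6$.
We put $W_0:=\P(\EEE)$ and $f:=c_1(\OOO_{W_0}(1))$.

Let $\Gamma\subset\P^2$ be an irreducible nodal cubic that avoids the six points.
The pull-back of $\EEE$ to the normalization $\P^1$ of $\Gamma$
is an extension of $\OOO$ by $\OOO$, and hence is trivial.
Thus we obtain a morphism $\P^1\times\P^1\to W_0$.
Let $C_0\subset W_0$ be the image of the graph of a general morphism $\P^1\to\P^1$ of degree $2$.
The two points of the graph over the node have distinct images.
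Hence $C_0$ is a smooth rational curve.
It is mapped birationally onto $\Gamma$, and satisfies $f\cdot C_0=2$.

We choose a closed ball $B\subset\P^2\setminus\Gamma$.
Let $S$ be the blow-up of $\P^2$ at $k$ distinct interior points of $B$,
and let $W\to S$ be the pull-back of $W_0$.
Then we have $H^2(W)=H^2(S)\oplus\Z f$ and
\begin{equation}\label{eq:W}
(s+tf)^3=3t\,s^2-6t^3\quad\text{for $s\in H^2(S)$},\qquad c_1(W)=c_1(S)+2f .
\end{equation}
We regard $C_0$ as a curve on $W$.
Its normal bundle has degree $9+4-2=11$.

\begin{definition}
We denote by $X_n$ the blow-up of $W$ along $C_0$.
\end{definition}

This is a smooth projective rational threefold with $b_2=k+3=n+7$ and $b_3=0$.

\subsection{The symplectic manifolds}\label{subsec:symplectic}
Let $\Lambda$ be a positive definite unimodular lattice of rank $n$,
and put $L:=\Lambda\oplus\Z^4$.
We identify $H^2(S)$ with $P_L$ by Proposition~\ref{prop:marking}.
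Let $\gamma\in H_2(W)$ be the class defined by
$$
(xh+v+tf)\cdot\gamma=3x+2t .
$$
Then $c_1(W)\cdot\gamma=13$.
Let $\omega$ be a K\"ahler form on $W$ in the class $f+A$,
where $A$ is a sufficiently ample class on $S$.
We have $[\omega]\cdot\gamma=2+3\,h\cdot A>0$.

\begin{lemma}\label{lem:sphere}
The class $\gamma$ is represented by an embedded symplectic sphere $C_\Lambda$ in $(W,\omega)$.
\end{lemma}

\begin{proof}
We use Gromov's $h$-principle (\cite{Gromov}, \cite[Theorem 12.1.1]{EM}).
It states that a smooth embedding $\iota$ of a closed symplectic manifold
into a symplectic manifold, of codimension at least $4$,
is isotopic to a symplectic embedding under two conditions:
$\iota$ respects the cohomology classes of the forms,
and $d\iota$ is homotopic through injective bundle maps to a symplectic bundle map.

Since $W$ is simply connected and of dimension $6$,
the class $\gamma$ is represented by a smooth embedding $\iota\colon S^2\to W$.
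We equip $S^2$ with an area form of total area $[\omega]\cdot\gamma$.
There is a complex linear injection $TS^2\to\iota^*TW$,
because $\C^3\setminus\{0\}$ is $4$-connected.
After rescaling, it is symplectic.
It is homotopic to $d\iota$ through injections,
because the space of linear injections $\R^2\to\R^6$ is $3$-connected.
\end{proof}

\begin{definition}
We denote by $M_\Lambda$ the symplectic blow-up of $W$ along $C_\Lambda$.
When $\Lambda=\Z^n$, we take $h$ to be the class of a line and $C_\Lambda:=C_0$,
so that $M_{\Z^n}$ is diffeomorphic to $X_n$.
\end{definition}

The normal bundle of $C_\Lambda$ has degree $11$.
From~\eqref{eq:blowup} and~\eqref{eq:W}, we obtain the following.

\begin{proposition}\label{prop:ring}
The manifold $M_\Lambda$ is simply connected, has torsion-free homology,
and satisfies $b_3=0$.
Its cubic form is $F_L$, where $L=\Lambda\oplus\Z^4$.
\end{proposition}

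\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
By Proposition~\ref{prop:ring} and Corollary~\ref{cor:recover},
we have $\Lambda\oplus\Z^4\cong\Lambda'\oplus\Z^4$.
The decomposition of a definite lattice into indecomposable summands is unique.
Hence $\Lambda\cong\Lambda'$.
\end{proof}

\subsection{Localization}
We give a second description of $M_\Lambda$,
in which the lattice $L$ is confined to one piece.
We use the following results.
\begin{enumerate}[{\rm (T1)}]
\item Every odd unimodular lattice is the intersection form
of a closed simply connected topological $4$-manifold
with vanishing Kirby-Siebenmann invariant.
Every isometry between the forms of two such manifolds
is induced by a homeomorphism (Freedman; see~\cite[Section 10.1]{FQ}).
\item A smooth structure given near a closed subset $C$ of a topological $6$-manifold $V$
extends to $V$ if and only if the Kirby-Siebenmann class in $H^4(V,C;\Z/2)$ vanishes~\cite{KS}.
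\item A closed oriented simply connected smooth $6$-manifold with torsion-free homology
is determined up to diffeomorphism by $b_3$ and by its cubic form
together with the classes $w_2$ and $p_1$ (Wall~\cite{Wall}, Jupp~\cite{Jupp}).
\end{enumerate}

Let $N_L$ be the manifold given by (T1) for the form $-|v|^2$ on $L$,
and let $N_L^\circ$ be the complement of a standard open $4$-ball in $N_L$.
We trivialize $W_0$ over $B$.
Let $Y_0$ be the blow-up of $W_0$ along $C_0$ with the interior of $B\times S^2$ removed.
Then $Y_0$ is simply connected, has boundary $S^3\times S^2$,
and does not depend on $L$.

\begin{proposition}\label{prop:gluing}
The manifold $M_\Lambda$ is homeomorphic to
$M':=Y_0\cup_{S^3\times S^2}(N_L^\circ\times S^2)$.
\end{proposition}

\begin{proof}
We put $S':=\P^2\# N_L$, where the connected sum is formed along $B$.
Let $\rho\colon S'\to\P^2$ be a map that is the identity outside $N_L^\circ$
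and maps $N_L^\circ$ into $B$.
We put $W':=\P(\rho^*\EEE)$.
Then $W'$ contains a neighborhood of $C_0$ in $W_0$,
and $M'$ is the blow-up of $W'$ along $C_0$.

By (T1), the isometry $H^2(S')=P_L\cong H^2(S)$ chosen in Section~\ref{subsec:symplectic}
is induced by a homeomorphism $S'\to S$.
An $SU(2)$-bundle over $S$ is determined by its second Chern class.
Hence this homeomorphism lifts to an orientation-preserving homeomorphism $W'\to W$
that respects $f$.
It maps the class of $C_0$ to $\gamma$.

In particular, the Kirby-Siebenmann class of $W'$ vanishes.
Since $C_0$ is a $2$-sphere, we have $H^4(W',C_0;\Z/2)=H^4(W';\Z/2)$.
By (T2), the smooth structure near $C_0$ extends to $W'$,
and $M'$ becomes a smooth blow-up.

We compare $M'$ with $M_\Lambda$.
The homeomorphism $W'\to W$ preserves $w_2$.
It also preserves $p_1$, by the topological invariance of rational Pontryagin classes
and the absence of torsion.
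The two centers are homologous spheres,
and their complex normal bundles are isomorphic, both being of degree $11$.
Hence~\eqref{eq:blowup} identifies the cubic forms of $M'$ and $M_\Lambda$,
compatibly with the restriction maps to the exceptional divisors.
For a blow-up $\beta\colon M\to W$,
the differential of $\beta$ is an isomorphism off the exceptional divisor.
Therefore the classes $w_2(M)-\beta^*w_2(W)$ and $p_1(M)-\beta^*p_1(W)$
are pushed forward from classes on this divisor
that depend only on the normal bundle of the center.
Thus $w_2$ and $p_1$ of $M'$ and $M_\Lambda$ also correspond, and (T3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
The space $N_L^\circ$ is homotopy equivalent to a wedge of $k$ copies of $S^2$.
The group $\pi_3(N_L^\circ)$ is naturally the group of symmetric tensors in $L\otimes L$.
Under this identification, the boundary inclusion $S^3\to N_L^\circ$
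corresponds, up to a universal sign,
to the tensor dual to the form of $L$ (see~\cite[Chapter V]{MH}).

Let $p$ be a prime, and put $L_0:=\Z^k$.
Since $L$ is odd, (L1) gives an isometry $L\otimes\Z_{(p)}\cong L_0\otimes\Z_{(p)}$.
It is induced by a homotopy equivalence $(N_L^\circ)_{(p)}\to(N_{L_0}^\circ)_{(p)}$
of wedges of $p$-local spheres.
By the description of $\pi_3$ above,
this equivalence commutes up to homotopy with the maps from $S^3_{(p)}$.

Localization of simply connected spaces commutes with products and homotopy push-outs.
By Proposition~\ref{prop:gluing},
the space $(M_\Lambda)_{(p)}$ is the homotopy push-out of
$$
(Y_0)_{(p)}\longleftarrow S^3_{(p)}\times S^2_{(p)}
\longrightarrow (N_L^\circ)_{(p)}\times S^2_{(p)} .
$$
Hence it is homotopy equivalent to $(M_{\Z^n})_{(p)}=(X_n)_{(p)}$.
\end{proof}

\section{K\"ahler structures}\label{sec:Kahler}
The purpose of this section is to prove the following.

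\begin{theorem}\label{thm:diag}
Let $L$ be a positive definite unimodular lattice of even rank $k\ge 2$.
Suppose that there exists a compact K\"ahler threefold $Z$
with $H_1(Z)=0$ and $b_3(Z)=0$ whose cubic form is $F_L$.
Then $L\cong\Z^k$.
\end{theorem}

\subsection{Projectivity}
\begin{lemma}\label{lem:projective}
A threefold $Z$ as in Theorem~\ref{thm:diag} is projective.
\end{lemma}

\begin{proof}
By Kodaira's embedding theorem,
it is enough to show that the real part $H^{1,1}_\R$ of $H^{1,1}(Z)$ is defined over $\Q$.
We may therefore assume that $H^{2,0}(Z)\ne0$.

The Hodge decomposition defines an action of the circle group on $H^2(Z,\R)=(H_L)_\R$.
This action preserves $F_L$, and its fixed subspace is $H^{1,1}_\R$.
By Lemma~\ref{lem:polar}, it preserves $L_\R$ and $\R e$.
A circle acts trivially on every invariant real line.
Hence it fixes $e$, and consequently the two linear factors $u$ and $6x+4t+11u$ of $Q_e$.
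It also fixes the linear form $t$,
whose kernel is $\{a\mid Q_a|_L=0\}$ by~\eqref{eq:special}.
Thus the action on $(H_L)_\R/L_\R$ is trivial.
It follows that the real part $V$ of $H^{2,0}\oplus H^{0,2}$ lies in $L_\R$, and that
$$
L_\R=V\oplus(L_\R\cap H^{1,1}_\R).
$$

Let $\omega$ be a K\"ahler class.
By the Hodge-Riemann relations, $Q_\omega$ is positive definite on $V\ne0$,
and has exactly one positive direction on $H^{1,1}_\R$.
Since $Q_\omega|_L=-t(\omega)|v|^2$,
we see that $t(\omega)<0$ and that $Q_\omega$ is positive definite on $L_\R$.
Hence $L_\R\cap H^{1,1}_\R$ has dimension at most $1$.
Both $k$ and $\dim V$ are even, and therefore $V=L_\R$.

Let $v_0\in L_\R=V$.
For reasons of Hodge type, the polar $Q_{v_0}=-2t\intf{v_0,v}$ vanishes on $H^{1,1}_\R$.
Since $t(\omega)\ne0$, the linear form $\intf{v_0,v}$ vanishes on $H^{1,1}_\R$.
Comparing dimensions, we obtain $H^{1,1}_\R=\R h\oplus\R f\oplus\R e$.
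\end{proof}

\subsection{Extremal contractions}
\begin{definition}
A smooth projective threefold $Z$ is \emph{admissible} if $H_1(Z)=0$ and $b_3(Z)=0$.
\end{definition}

\begin{proposition}\label{prop:Mori}
For an admissible threefold $Z$, at least one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item We have $b_2(Z)=1$, and the ample generator of $H^2(Z)$ has cube $1$, $2$, $5$ or $22$.
\item We have $b_2(Z)=2$, and there is a non-zero class $a\in H^2(Z)$ with $Q_a=0$.
\item There is a conic bundle $\varphi\colon Z\to Y$ of relative Picard number $1$
over a smooth projective surface with $H_1(Y)=0$,
and $\varphi^*H^2(Y)$ is a primitive submodule of corank $1$ in $H^2(Z)$.
\item There is a class $D\in H^2(Z)$ such that $Q_D$ has rank $1$.
\item The threefold $Z$ is the blow-up of an admissible threefold $Y$
along a smooth rational curve $C$.
\end{enumerate}
In case {\rm (e)}, let $D$ be the class of the exceptional divisor.
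Then there is a linear form $y\colon H^2(Z)\to\Z$ such that
\begin{equation}\label{eq:y}
y(D)=1,\qquad \operatorname{Ker}y=H^2(Y),\qquad \text{$y$ divides $Q_D$},
\end{equation}
and we have
\begin{equation}\label{eq:C}
a\cdot C=-D^2\cdot a\quad\text{for $a\in H^2(Y)$},\qquad c_1(Y)\cdot C=2-D^3 .
\end{equation}
\end{proposition}

\begin{proof}
We have $-K_Z\cdot c_2(Z)/24=\chi(\OOO_Z)=1+h^{2,0}(Z)>0$.
By Miyaoka~\cite{Miyaoka}, a smooth projective threefold with nef canonical class
satisfies $K_Z\cdot c_2(Z)\ge0$.
Hence $K_Z$ is not nef.
By Mori~\cite{Mori}, there is an extremal contraction $\varphi\colon Z\to Y$
with connected fibers, of relative Picard number $1$,
and with $R^i\varphi_*\OOO_Z=0$ for $i>0$.
Moreover, one of the following occurs:
$\dim Y\le1$;
$\varphi$ is a conic bundle over a smooth surface;
$\varphi$ contracts a plane or an irreducible quadric to a point;
or $\varphi$ is the blow-up of a smooth threefold along a smooth curve.
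We write $H^2(Z,\Q)$ as the direct sum of its algebraic part and its transcendental part.
The latter is the smallest rational Hodge substructure
whose complexification contains $H^{2,0}(Z)$.

Suppose that $\dim Y\le1$.
Then $H^2(Z,\OOO_Z)=0$, and hence $b_2(Z)=1+\dim Y$.
If $Y$ is a curve, then the class of a fiber gives (b).
If $Y$ is a point, then $Z$ is a Fano threefold with $b_2=1$ and $b_3=0$.
By the classification~\cite[Section 12.2]{IP},
it is $\P^3$, a quadric, $V_5$, or a threefold of type $V_{22}$.
This gives (a).

Suppose that $\varphi$ is a conic bundle.
Then $H_1(Z)\to H_1(Y)$ is surjective.
We have $H^{2,0}(Z)=\varphi^*H^{2,0}(Y)$,
so that the transcendental part is pulled back from $Y$.
Hence $\varphi^*H^2(Y)$ has corank $1$.
Since $R^1\varphi_*\Z=0$, the Leray spectral sequence embeds $H^2(Z)/\varphi^*H^2(Y)$
in the torsion-free group $H^0(Y,R^2\varphi_*\Z)$.
This gives (c).

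Suppose that $\varphi$ contracts a divisor $D$ to a point.
A resolution of $D$ is a rational surface.
The pull-back to this surface kills the transcendental part,
and maps the algebraic part onto a line.
Since $D^3\ne0$, we obtain (d).

In the last case, Section~\ref{subsec:blowup} shows
that $Y$ is admissible and that $C$ is rational.
The assertions~\eqref{eq:y} and~\eqref{eq:C} follow from~\eqref{eq:blowup}.
\end{proof}

\subsection{Recognition of $\P^1$-bundles}
Let $P$ be a unimodular lattice of rank $r$ and of arbitrary signature.
We define a cubic form on $P\oplus\Z f$ by
$$
G_P(s+tf):=3t\intf{s,s}-6t^3=3t\,(\intf{s,s}-2t^2).
$$
The polar of $a=s_0+t_0f$ is $Q_a=t_0(\intf{s,s}-6t^2)+2t\intf{s_0,s}$.
If $t_0\ne0$, we can rewrite it as
\begin{equation}\label{eq:square}
t_0\,Q_a=\intf{t_0s+ts_0,\;t_0s+ts_0}-\bigl(\intf{s_0,s_0}+6t_0^2\bigr)\,t^2 .
\end{equation}

\begin{proposition}\label{prop:bundle}
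Let $Z$ be an admissible threefold with cubic form $G_P$, where $r\ge 1$.
Then there exists a $\P^1$-bundle $\pi\colon Z\to\Sigma$
over a smooth projective surface with $H_1(\Sigma)=0$ such that $\pi^*H^2(\Sigma)=P$.
The degree $\kappa$ of $f$ on a fiber is $\pm1$,
the intersection form of $\Sigma$ is $\kappa$ times the form of $P$, and
\begin{equation}\label{eq:c1}
c_1(Z)=\pi^*c_1(\Sigma)+2\kappa f .
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi\colon Z\to\Sigma$ be any conic bundle with $\pi^*H^2(\Sigma)=P$.
For $a,b\in H^2(\Sigma)$, we have
$$
\intf{\pi^*a,\pi^*b}=f\cdot\pi^*a\cdot\pi^*b=\kappa\,(a\cdot b).
$$
Since both lattices are unimodular, we obtain $\kappa=\pm1$.
Suppose in addition that $\pi$ is smooth.
The relative tangent bundle has first Chern class $2\kappa f+c$ with $c\in P$.
The square of this class is pulled back from $H^4(\Sigma)$,
as for every oriented $S^2$-bundle.
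Hence $0=(2\kappa f+c)^2\cdot s=4\kappa\intf{c,s}$ for all $s\in P$,
and~\eqref{eq:c1} follows.

It remains to prove the existence of $\pi$.
We use induction on $r$, and apply Proposition~\ref{prop:Mori}.
Case (a) does not occur, because $r\ge1$.
In case (b), we would have $r=1$,
and the binary cubic $3t(\pm x^2-2t^2)$ would have a multiple root, which is false.

Consider case (c).
The form $G_P$ vanishes on $\varphi^*H^2(Y)$.
The quadratic form $\intf{s,s}-2t^2$ is irreducible over $\Q$,
because either it has rank $\ge3$ or it is $\pm x^2-2t^2$.
Hence $\varphi^*H^2(Y)=P$, and $f$ has degree $\pm1$ on a fiber.
Since the relative Picard number is $1$,
a component of a singular fiber would have half the rational homology class of a fiber.
Thus there is no singular fiber, and we can take $\pi:=\varphi$.

In cases (d) and (e), we write $D=s_0+t_0f$.
If $t_0=0$, then $Q_D=2t\intf{s_0,s}$ has rank $2$.
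If $t_0\ne0$, then~\eqref{eq:square} shows that $Q_D$ has rank $r$
when $\intf{s_0,s_0}=-6t_0^2$, and rank $r+1$ otherwise.
This equality is impossible for $r=1$.
Hence case (d) does not occur.

Consider case (e).
All values of the cubic form of $Y$ are divisible by $3$.
Applying Proposition~\ref{prop:Mori} to $Y$, we see that $b_2(Y)\ne1$.
Hence $r\ge2$.
Suppose that $t_0\ne0$.
Since $Q_D$ has rank at most $2$,
we have $r=2$, and the last term of~\eqref{eq:square} vanishes.
By~\eqref{eq:y}, we can write
$$
y=c\,\bigl(t_0\,\ell(s)+t\,\ell(s_0)\bigr),
$$
where $c\in\Q$ and $\ell\colon P\to\Z$ is a primitive linear factor of $\intf{s,s}$.
Since $y$ is integral, we have $ct_0\in\Z$.
Then $y(D)=2ct_0\,\ell(s_0)$ is even, which contradicts $y(D)=1$.

Therefore $D=s_0\in P$.
By~\eqref{eq:y}, we have $\intf{s_0,s_0}\ne 0$ and $y=\intf{s_0,s}/\intf{s_0,s_0}$.
Since $y$ is integral and $P$ is unimodular,
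the vector $s_0/\intf{s_0,s_0}$ belongs to $P$.
Its square is $1/\intf{s_0,s_0}$, and hence $\intf{s_0,s_0}=\pm1$.
Thus $P$ is an orthogonal direct sum $P_1\oplus\Z s_0$,
and the cubic form of $Y$ is $G_{P_1}$.
By the induction hypothesis, there is a $\P^1$-bundle $Y\to\Sigma_1$
that pulls $H^2(\Sigma_1)$ back to $P_1$.
By~\eqref{eq:C}, the center $C$ has degree $0$ on $P_1$, and hence is a fiber.
Consequently, $Z$ is a $\P^1$-bundle over the blow-up $\Sigma$ of $\Sigma_1$ at one point,
and the pull-back of $H^2(\Sigma)$ is $P_1\oplus\Z D=P$.
\end{proof}

\subsection{Diagonalization}
The following fact about surfaces is classical.

\begin{lemma}\label{lem:surface}
Let $\Sigma$ be a smooth projective surface with $H_1(\Sigma)=0$ and $p_g(\Sigma)=0$.
Let $h$ be a nef class with $h^2=1$ and $K_\Sigma\cdot h=-3$.
Then the orthogonal complement of $h$ in $H^2(\Sigma)$
has an orthogonal basis of vectors of square $-1$.
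\end{lemma}

\begin{proof}
We use induction on $b_2(\Sigma)$, and assume that $b_2(\Sigma)>1$.
We put $\Delta:=K_\Sigma+3h$.
Then $\Delta\cdot h=0$, and the Riemann-Roch theorem gives $\chi(\Delta)=1$.
Since $-3h$ is not effective, Serre duality shows that $\Delta$ is effective.
Every component of $\Delta$ is orthogonal to the nef class $h$.
By Noether's formula, we have
$$
\Delta^2=K_\Sigma^2-9=1-b_2(\Sigma)<0 .
$$
Hence some component $R$ of $\Delta$ satisfies $K_\Sigma\cdot R=\Delta\cdot R<0$.
Then $R^2<0$, so that $R$ is a $(-1)$-curve.
We contract $R$.
The class $h$ descends to a class with the same properties,
to which the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
By Lemma~\ref{lem:projective}, it suffices to prove the following statement
for positive definite unimodular lattices $L$ of every rank $k$, even or odd:
\emph{if an admissible threefold $Z$ has cubic form $F_L$, then $L\cong\Z^k$.}
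We use induction on $k$.
The statement is trivial for $k\le1$.

Suppose that $k\ge2$, and apply Proposition~\ref{prop:Mori}.
Cases (a) and (b) do not occur, because $b_2(Z)=k+3$.
Case (c) is excluded by the second assertion of Lemma~\ref{lem:polar}.
In cases (d) and (e), the polar $Q_D$ vanishes on a hyperplane,
and hence $D\in L\cup\Z e$ by Lemma~\ref{lem:polar}.
Then $Q_D$ has rank $2$ by~\eqref{eq:special}.
Therefore we are in case (e).

Suppose first that $D=v_0\in L$.
By~\eqref{eq:special} and~\eqref{eq:y}, we have $y=\intf{v_0,v}/|v_0|^2$.
Since $y$ is integral and $L$ is unimodular, we obtain $|v_0|^2=1$.
Hence $L=L_1\oplus\Z v_0$ orthogonally, and the cubic form of $Y$ is $F_{L_1}$.
The induction hypothesis gives $L\cong\Z^k$.

Suppose next that $D=\varepsilon e$ with $\varepsilon\in\Z\setminus\{0\}$.
By~\eqref{eq:special} and~\eqref{eq:y}, the form $y$ is either
$$
\frac{u}{\varepsilon}\qquad\text{or}\qquad\frac{6x+4t+11u}{11\varepsilon}.
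$$
The second form is not integral.
Hence $\varepsilon=\pm1$ and $H^2(Y)=\{u=0\}$,
so that the cubic form of $Y$ is $G_{P_L}$.
By~\eqref{eq:C}, the center $C\subset Y$ satisfies
\begin{equation}\label{eq:center}
(xh+v+tf)\cdot C=3x+2t,\qquad c_1(Y)\cdot C=2+11\varepsilon .
\end{equation}
Let $\pi\colon Y\to\Sigma$ and $\kappa=\pm1$ be as in Proposition~\ref{prop:bundle},
and let $m$ be the coefficient of $h$ in $\pi^*c_1(\Sigma)\in P_L$.
From~\eqref{eq:c1} and~\eqref{eq:center}, we obtain
$$
3m+4\kappa=2+11\varepsilon .
$$
The only solution with $m\in\Z$ and $\kappa,\varepsilon\in\{\pm1\}$
is $\varepsilon=\kappa=1$ and $m=3$.

Thus $H^2(\Sigma)$ is the lattice $P_L$, and $K_\Sigma\cdot h=-3$.
Since $P_L$ has only one positive direction, we have $p_g(\Sigma)=0$.
By~\eqref{eq:center}, the cycle $\pi_*C$ has class $3h$.
Hence $h$ is a positive rational multiple of the class
of an irreducible curve of positive self-intersection, and is therefore nef.
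By Lemma~\ref{lem:surface}, we conclude that $L\cong\Z^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(3)]
The manifold $M_{\Z^n}$ is diffeomorphic to $X_n$.
Conversely, suppose that $M_\Lambda$ is homotopy equivalent to a compact K\"ahler manifold $Z$.
By Proposition~\ref{prop:ring},
we can apply Theorem~\ref{thm:diag} to $Z$ and $L=\Lambda\oplus\Z^4$.
Hence $\Lambda\oplus\Z^4\cong\Z^{n+4}$, which implies $\Lambda\cong\Z^n$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Lattices of small rank}
\begin{example}
Let $n=8$.
The symplectic manifold $M_{E_8}$ has $b_2=15$ and $b_3=0$,
and is in the Mislin genus of the rational threefold $X_8$.
By Theorem~\ref{thm:diag}, no compact K\"ahler manifold
has even the integral cohomology ring of $M_{E_8}$.
This proves Corollary~\ref{cor:generic}.
\end{example}

\begin{example}
There are $297$ positive definite unimodular lattices of rank $24$,
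of which $24$ are even (\cite[Chapters 16 and 17]{CS}).
Hence the Mislin genus of $X_{24}$, which has $b_2=31$,
contains at least $296$ homotopy types
that are realized by closed symplectic manifolds but not by compact K\"ahler manifolds.
\end{example}

\subsection{K\"ahler surfaces}
We record the standard argument showing that there is no such example in dimension $4$.

\begin{proposition}\label{prop:surfaces}
Let $\Sigma$ be a simply connected compact K\"ahler surface.
Then every closed simply connected $4$-manifold $M$ in the Mislin genus of $\Sigma$
is homotopy equivalent to $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that the intersection form of $\Sigma$ is definite, of rank $b$.
Then it is positive definite, and we have $c_1^2=4+5b>0$ and $c_2=2+b$.
Hence $\Sigma$ is rational or of general type.
In the first case $b=1$ because $p_g=0$,
and in the second case $b=1$ because $c_1^2\le3c_2$.
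Thus the form of $\Sigma$ is indefinite or of rank $1$.

The forms of $M$ and $\Sigma$ are isometric over $\Z_{(2)}$ up to a unit factor.
Hence they have the same rank and parity, and the same signature up to sign.
By the classification of indefinite unimodular forms,
they are isometric for a suitable orientation of $M$.
The intersection form determines the homotopy type~\cite[Chapter V]{MH}.
\end{proof}

\end{document}
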